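\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\web}{\mathcal{W}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rk}{\operatorname{rk}}

\title{Folding arbitrary tableaux via webs,\\ and an obstruction in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo and Wu showed that the folding of a rotationally symmetric $3\times n$ standard Young tableau can be read from distances in its $\mathfrak{sl}_3$-web, and that the web can be rebuilt directly from the folded tableau. We remove the symmetry hypothesis from both results, and extend the first to $\mathfrak{sl}_4$-webs. We then prove that the first result has no extension to $\mathfrak{sl}_r$ for any $r\geq 6$, however the webs are chosen. The same obstruction shows that for $r\geq 6$ and three or more columns, there is no rotation-invariant basis of $\mathfrak{sl}_r$-webs with distinct leading monomials. The case $r=5$ remains open.
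\end{abstract}

\section{Introduction}

Folding is a permutation $F$ of the standard Young tableaux of a given shape, obtained by applying promotion to shorter and shorter initial parts of a tableau. It carries self-evacuating tableaux to domino tableaux. For rectangles, the self-evacuating tableaux are the rotationally symmetric ones.

When $r\leq 4$, a tableau $T$ of shape $r\times n$ corresponds to a planar graph $\web_T$ with $N=rn$ boundary vertices, called a web. For $r=3$ the correspondence is due to Khovanov and Kuperberg \cite{KK,Kup}, and Tymoczko \cite{Tym} computes it by resolving an arc diagram called the m-diagram. For $r=4$ it is due to Gaetz, Pechenik, Pfannerer, Striker and Swanson \cite{G4}, and $\web_T$ is determined up to local moves. Promotion rotates these webs \cite{PPR,G4}.

Purbhoo and Wu \cite{PW} studied folding under this correspondence, for rotationally symmetric $T$ with at most three rows. Their two main theorems concern $r=3$. The first recovers $F(T)$ from the distances between mirror-image faces of $\web_T$. The second recovers $\web_T$ from $F(T)$, by resolving a ``crossed'' m-diagram. The most ambitious of their closing questions asks for both theorems without symmetry. We answer this question, and then ask how many rows such a theory can have.

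For $k=1,\dots,N$, let $I_k$ consist of the middle $k$ boundary vertices of a web $\web$, shifted to the right when they cannot be centred. By measuring distances between the two faces that flank each $I_k$, we construct a tableau $S_\web$ (Algorithm~\ref{alg:read}).

\begin{thm}\label{thm:read}
If $2\leq r\leq 4$, then $S_{\web_T}=F(T)$ for every $T\in\SYT(r\times n)$.
\end{thm}

For the opposite direction, we write the entries of a tableau $S$ along a line, in the order $N,N-2,\dots,N-3,N-1$. We join each entry below the first row to the nearest available smaller entry of the row above it. Resolving these arcs gives a web $\web^\times_S$ (Algorithm~\ref{alg:cross}).

\begin{thm}\label{thm:cross}
If $r\in\{2,3\}$, then $\web^\times_{F(T)}=\web_T$ for every $T\in\SYT(r\times n)$.
\end{thm}

One would like Theorem~\ref{thm:read} for all $r$. Bases of webs indexed by tableaux exist in every rank \cite{Wes,Fon,RT}, and one such construction relates evacuation to reflection \cite{CEST}. They involve choices, so we allow \emph{any} web that represents $T$. This means that $T$ can be read from distances to the outer face, and that the monomial of $T$ occurs in the invariant of the web (Definition~\ref{def:represents}). Even with this freedom, the extension is false.

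\begin{thm}\label{thm:nofold}
For every $r\geq 6$ there exists $T\in\SYT(r\times 4)$ such that no web $\web$ representing $T$ satisfies $S_\web=F(T)$. For $r\geq 7$, we can take $T$ to be rotationally symmetric, and the failure occurs at a pair of mirror-image faces.
\end{thm}

The obstruction also bears on Kuperberg's problem of extending his web bases to higher rank. Rotation-invariant web bases are known for $r\leq 4$ \cite{Kup,G4} and for $n\leq 2$ \cite{Fra,G2}, and in each of them the webs have distinct leading monomials. The papers \cite{G4,G2} are part of a program to construct rotation-invariant web bases for all $r$ and $n$.

\begin{thm}\label{thm:nobasis}
Let $r\geq 6$ and $n\geq 3$. The space of $\mathrm{SL}_r$-invariant multilinear forms in $rn$ vectors has no basis of web invariants that is closed under rotation, up to scalars, and has distinct lexicographic leading monomials.
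\end{thm}

Thus the existence of such a basis is decided for every rectangle, except those with five rows and at least three columns.

\section{Tableau operations}

Let $T$ be a standard Young tableau with $N$ boxes and at most $r$ rows. We regard shapes as vectors in $\mathbb Z^r$, and write $[r]=\{1,\dots,r\}$. The \emph{row-index word} $w(T)$ lists the rows containing $1,\dots,N$, and $T_{\leq k}$ is the subtableau of entries at most $k$. For $0\leq a\leq b\leq N$, let $\lambda^T(a,b)$ be the shape obtained by rectifying the entries in the interval $(a,b]$.

\emph{Promotion} $P$ deletes the entry $1$, rectifies, lowers all entries by $1$, and puts $N$ in the vacated box. Hence
\begin{equation}\label{eq:prom}
\lambda^T(a,b)=\sh P^a(T)_{\leq b-a}.
\end{equation}
Let $P_k$ apply promotion to $T_{\leq k}$ and fix the other entries. \emph{Folding} is the bijection $F=\cdots\circ P_{N-4}\circ P_{N-2}\circ P_N$. Put
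\[
j_k=\lceil (N-k)/2\rceil,\qquad I_k=(j_k,\,j_k+k].
\]

\begin{lemma}\label{lem:fold}
For $1\leq k\leq N$, we have $\sh F(T)_{\leq k}=\lambda^T(I_k)$.
\end{lemma}

\begin{proof}
Let $j=j_k$, so that $k$ is $N-2j$ or $N-2j+1$. After the first $j$ operators of $F$, the entries at most $k$ form the tableau $P^j(T)_{\leq k}$ \cite[Lemma 2.5]{PW}. The remaining operators $P_i$ have $i\leq k$, so they preserve the region occupied by these entries. Now use \eqref{eq:prom}.
\end{proof}

Our counterexamples come from a family of tableaux for which $\lambda^T$ is easy to compute. Let $A_1,\dots,A_m$ be subsets of $[r]$, called \emph{blocks}, such that each element of $[r]$ lies in exactly $n$ of them. Let $x^i\in\mathbb Z^r$ be the sum of the indicator vectors of $A_1,\dots,A_i$, and let $b_i=|A_1|+\dots+|A_i|$. Write $\sort$ for weakly decreasing rearrangement. Then $\sort(x^i)/\sort(x^{i-1})$ is a vertical strip. Filling these strips in turn, each from top to bottom, gives the \emph{tableau of the sequence}, which has shape $r\times n$.

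We call the sequence \emph{weakly separated} if, for all $p\neq q$, the cyclic sequence $x^i_p-x^i_q$ is unimodal. That is, it has no four steps, in cyclic order, that go up, down, up, down. Equivalently, the sets $\{i\mid p\in A_i\}$ are weakly separated in the sense of Leclerc and Zelevinsky \cite{LZ}.

\begin{lemma}\label{lem:flat}
If $T$ is the tableau of a weakly separated sequence, then $\lambda^T(b_i,b_j)=\sort(x^j-x^i)$ for all $i\leq j$.
\end{lemma}

\begin{proof}
Put $\lambda^{i,j}=\lambda^T(b_i,b_j)$. The local rule for jeu de taquin on vertical strips \cite{vL} (see also \cite{Akh,Gp}) states that
\[
\lambda^{i+1,j+1}=\sort\big(\lambda^{i+1,j}+\lambda^{i,j+1}-\lambda^{i,j}\big)\qquad (i<j).
\]
This determines every $\lambda^{i,j}$ from $\lambda^{0,j}=\sort(x^j)$ and $\lambda^{i,i}=0$. The proposed formula satisfies the rule if one permutation sorts all three of the vectors
\[
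x^j-x^{i+1},\qquad x^j-x^i,\qquad x^{j+1}-x^i.
\]
Such a permutation exists unless two of the vectors strictly disagree about the order of two coordinates. Consecutive vectors in the list differ by an indicator vector. So a disagreement means that, for some $p,q$, their coordinate differences are $-1,0,1$, respectively. Then $x_p-x_q$ goes up at steps $i+1$ and $j+1$, and down at some step between them. Its net change over steps $i+1,\dots,j+1$ is positive, so it also goes down at some step outside this range. This contradicts weak separation.
\end{proof}

\section{Webs}

We use the $r$-valent webs of Fraser, Lam and Le \cite{FLL}, with an edge of multiplicity $m$ drawn as $m$ parallel edges. Up to scalars, these give the same invariants as trivalent webs.

\begin{defn}
An \emph{$r$-web} is a directed multigraph embedded in the upper half-plane. It has $N=rn$ boundary vertices, numbered from left to right, which are sources of degree $1$. Every other vertex is a source or a sink of degree $r$.
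\end{defn}

We make no reducedness assumption. The face between boundary vertices $i$ and $i+1$ is $B_i$, and $B_0=B_N$ is the outer face. The \emph{rotation} $P(\web)$ renumbers each boundary vertex $i$ as $i-1\pmod N$.

A \emph{colouring} assigns colours in $[r]$ to the edges, so that each internal vertex sees every colour. Its \emph{boundary word} lists the colours at the vertices $1,\dots,N$. Each colour occurs $n$ times in this word.

A web $\web$ determines, up to sign, an $\mathrm{SL}_r$-invariant multilinear form $[\web]$ in $N$ vectors of $\mathbb C^r$. The \emph{support} of a form is the set of words $u$ for which it is nonzero on $(e_{u_1},\dots,e_{u_N})$. The lexicographically smallest of these is its \emph{leading word}, or leading monomial. There is no cancellation in $[\web]$: its support is exactly the set of boundary words of colourings of $\web$ \cite[Lemma 5.4]{FLL}.

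A \emph{route} is a curve from one face to another that avoids vertices and crosses edges transversally. Routes between boundary faces start and end on the boundary line. A crossing is \emph{forward} if it goes from the left of the directed edge to its right, as in passing from $B_{i-1}$ to $B_i$. Otherwise it is \emph{backward}. For $0<k<r$, charge $r-k$ for each forward crossing and $k$ for each backward crossing, and let $\dist_k(X,Y)$ be the least cost of a route from $X$ to $Y$. These are the coordinates of the weight-valued distances in \cite{FKK,Fon}, with each coordinate minimized separately. For $a\leq b$, define
\[
\sigma_k(a,b)=\tfrac1r\big(\dist_k(B_a,B_b)+k(b-a)\big),\qquad \sigma_0(a,b)=0,\qquad \sigma_r(a,b)=b-a.
\]
Let $\lambda^\web(a,b)$ be the vector whose $k$-th coordinate is $\sigma_k(a,b)-\sigma_{k-1}(a,b)$.

A colouring has a \emph{height function} $x$, from faces to $\mathbb Z^r/\mathbb Z(1,\dots,1)$. We set $x(B_0)=0$, and add the $p$-th unit vector at each forward crossing of colour $p$. This is consistent around each vertex, so it is well defined. For $K\subset[r]$, a \emph{$K$-route} is a route whose forward crossings all have colours in $K$, and whose backward crossings all have colours outside $K$. We will often use the following immediate consequence.
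\begin{itemize}
\item[($*$)] If $p\in K$ and $q\notin K$, then $x_p-x_q$ weakly increases along a $K$-route. It strictly increases at each crossing of colour $p$ or $q$.
\end{itemize}
The next lemma is a form of Thurston's height function argument \cite{Thu}.

\begin{lemma}\label{lem:minmax}
Let $K\subset[r]$ have size $k$, where $0<k<r$. The maximum, over all colourings, of the number of vertices in $(a,b]$ with colours in $K$ is $\sigma_k(a,b)$. A colouring attains this maximum if and only if it has a $K$-route from $B_a$ to $B_b$.
\end{lemma}

\begin{proof}
Given a colouring, let $c$ be the number in question, and put $x_K=r\sum_{p\in K}x_p-k\sum_p x_p$. Then $x_K(B_b)-x_K(B_a)=rc-k(b-a)$. A crossing increases $x_K$ by at most its cost, with equality exactly for the crossings allowed in a $K$-route. Thus $c\leq\sigma_k(a,b)$, with equality if and only if a $K$-route exists.

To attain the bound, put $h(X)=\dist_k(B_a,X)$. Modulo $r$, the number of forward crossings minus the number of backward crossings depends only on the ends of a route. Hence the change in $h$ at a forward crossing is congruent to $-k$ modulo $r$. It also lies between $-k$ and $r-k$, so it is one of these two numbers. Mark the edges where it is $r-k$. The changes around a vertex sum to zero, so each internal vertex has exactly $k$ marked edges. By K\"onig's edge-colouring theorem, we can colour the marked edges with $K$ and the others with $[r]\setminus K$. For this colouring $x_K-h$ is constant, so $c=\sigma_k(a,b)$.
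\end{proof}

\begin{defn}\label{def:represents}
A web $\web$ \emph{represents} $T\in\SYT(r\times n)$ if $\lambda^\web(0,b)=\sh T_{\leq b}$ for all $b$, and $w(T)$ is the boundary word of a colouring of $\web$.
\end{defn}

\begin{remark}
For a basis, the second condition is automatic. Suppose that the webs $\web_T$ give a basis of the invariants, and that each satisfies the first condition. By Lemma~\ref{lem:minmax}, the leading word of $[\web_T]$ is at least $w(T)$. By standard monomial theory, the leading word of any nonzero invariant is a row-index word. So the invariants supported on words greater than $w(T)$ are already spanned by the $[\web_{T'}]$ with $w(T')>w(T)$. Therefore $[\web_T]$ has leading word $w(T)$.
\end{remark}

\section{Algorithms for arbitrary webs}

\begin{algo}\label{alg:read}
\emph{The folded tableau $S_\web$ of a web.}

\noindent{\tt Input:} An $r$-web $\web$.

For $k=1,\dots,N$, compute $\lambda^\web(I_k)$.

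\noindent{\tt Output:} The standard tableau $S_\web$ whose first $k$ entries have shape $\lambda^\web(I_k)$ for every $k$, if there is one.
\end{algo}

For the second algorithm, we give the boundary vertices new \emph{labels} $1,\dots,N$. A labelling is \emph{nested} if the vertices with labels at most $k$ form an interval $J_k$, for every $k$. The \emph{folding labelling} is the one with $J_k=I_k$. From left to right, it reads $N,N-2,\dots,N-3,N-1$.

\begin{algo}\label{alg:cross}
\emph{The crossed web of a tableau.}

\noindent{\tt Input:} $S\in\SYT(r\times n)$ with $r\in\{2,3\}$, and a nested labelling.

\noindent{\tt Step 1:} Identify each entry of $S$ with the vertex having that label. Consider $k=1,\dots,N$ in turn. If $k$ is in row $i>1$, join it by a semicircle to the nearest vertex that has a smaller label, is in row $i-1$, and has not yet been joined to row $i$. \emph{First arcs} join rows $1$ and $2$, and \emph{second arcs} join rows $2$ and $3$. Direct each arc toward its end in row $2$.

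\noindent{\tt Step 2:} At each vertex in row $2$, lift the heads of the arcs off the boundary line to a new sink, and add an edge from the boundary vertex to this sink. Replace each crossing by a sink receiving the two incoming half-arcs, a source emitting the two outgoing half-arcs, and an edge from the source to the sink.

\noindent{\tt Output:} The resulting $r$-web. For the folding labelling, we denote it by $\web^\times_S$.
\end{algo}

The vertex required in Step 1 exists because $S$ is standard. It is unique because all smaller labels lie on one side of $k$. Arcs of the same type are disjoint. Indeed, when $k$ is joined to $a$, every vertex between them has a smaller label than $k$. Such a vertex is not available to $k$, since it is nearer than $a$. Nor was it joined past $a$ by an earlier arc of the same type, since $a$ was available then and was nearer. So if it lies in one of the two relevant rows, its partner is also between $a$ and $k$.

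For the left-to-right labelling, Algorithm~\ref{alg:cross} is Tymoczko's algorithm, and its output on $T$ is $\web_T$. Call a $3$-web \emph{non-elliptic} if all of its internal faces have at least six sides. The map $T\mapsto\web_T$ is a bijection onto noncrossing matchings for $r=2$, and onto non-elliptic webs for $r=3$ \cite{KK,Tym}. In both cases $P(\web_T)=\web_{P(T)}$ \cite{PPR}.

\begin{ex}
Let
\[
T=\begin{matrix}1&3&4\\2&6&7\\5&8&9\end{matrix}\qquad\text{and}\qquad
S=F(T)=\begin{matrix}1&2&4\\3&5&7\\6&8&9\end{matrix}\;.
\]
Here $S$ is not a domino tableau. Step 1 gives the diagram below, with the second arcs dashed.
\begin{center}
\begin{tikzpicture}[scale=0.7]
\draw (0.4,0)--(9.6,0);
\foreach \x/\l in {1/9,2/7,3/5,4/3,5/1,6/2,7/4,8/6,9/8}
  {\fill (\x,0) circle (1.5pt); \node[below] at (\x,0) {\l};}
\draw[->,thick] (5,0) arc (0:180:0.5);
\draw[->,thick] (6,0) arc (0:180:1.5);
\draw[->,thick] (7,0) arc (0:180:2.5);
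\draw[->,thick,dashed] (8,0) arc (0:180:2);
\draw[->,thick,dashed] (9,0) arc (0:180:3);
\draw[->,thick,dashed] (1,0) arc (180:0:0.5);
\end{tikzpicture}
\end{center}
Its resolution is $\web_T$. This web is a hexagon, joined directly to the third, sixth and ninth boundary vertices, and by three forks to the others.
\end{ex}

\section{Proof of Theorem~\ref{thm:read}}

We begin with two and three rows.

\begin{lemma}\label{lem:cuts}
Let $\web$ be the output of Algorithm~\ref{alg:cross}, for any nested labelling. Then $\web$ has a colouring that gives each boundary vertex its row in $S$, and $\lambda^\web(J_k)=\sh S_{\leq k}$ for all $k$.
\end{lemma}

\begin{proof}
Give colour $1$ to the pieces of first arcs, colour $3$ to the pieces of second arcs, and colour $2$ to the new edges. This is the required colouring.

Take a semicircle over $J_k$, perturbed to avoid the places changed in Step 2. It crosses exactly the arcs with one end in $J_k$, and that end has the smaller label. So the first arcs that it crosses point out of $J_k$, and the second arcs point in. It is therefore a $\{1\}$-route and, when $r=3$, also a $\{1,2\}$-route. Apply Lemma~\ref{lem:minmax}.
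\end{proof}

With the left-to-right labelling, this shows that $\web_T$ represents $T$ when $r\leq 3$.

For $r=4$, let $\web_T$ be any contracted fully reduced hourglass plabic graph in the class that \cite{G4} assigns to $T$. We treat each hourglass as a pair of parallel edges. This graph has trip permutations $\pi_1,\pi_2,\pi_3$. We use the following facts from \cite[Theorem B and \S\S3--4]{G4} and \cite[\S6]{Gp}.
\begin{enumerate}
\item[(a)] $P(\web_T)$ is a graph in the class assigned to $P(T)$.
\item[(b)] $w(T)$ is the boundary word of a colouring, called the separation labelling.
\item[(c)] $\pi_k$ has no fixed points, $\pi_k^{-1}=\pi_{4-k}$, and $\pi_k^{-1}(i)>i$ if and only if $i$ is in the first $k$ rows of $T$.
\item[(d)] Replacing each hourglass by one edge gives a reduced plabic graph with trip permutation $\pi_1$.
\item[(e)] Contracting each hourglass to a point gives a $4$-valent graph whose straight-ahead strands join $i$ to $\pi_2(i)$. No strand is closed or crosses itself, and no two strands cross twice.
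\end{enumerate}
The next lemma is closely related to the results of Enugandla and Gaetz on clasps \cite{EG}. We derive it directly from these facts.

\begin{lemma}\label{lem:four}
For $r=4$, the web $\web_T$ represents $T$.
\end{lemma}

\begin{proof}
Fix $b$, and put $I=(0,b]$, $\lambda=\sh T_{\leq b}$ and $\sigma_k=\sigma_k(0,b)$. By (b) and Lemma~\ref{lem:minmax}, $\sigma_k\geq\lambda_1+\dots+\lambda_k$. We must prove equality. Let $\ell_k$ count the $i\in I$ with $\pi_k(i)\notin I$. Then
\[
\ell_k=\#\{i\in I\mid \pi_k(i)>i\}-\#\{i\in I\mid\pi_k^{-1}(i)<i\},
\]
so (c) gives $\ell_1=\lambda_1-\lambda_4$ and $\ell_2=\lambda_1+\lambda_2-\lambda_3-\lambda_4$.

By K\"onig's theorem, the possible colour classes are exactly the matchings that cover all internal vertices. By (d), the sets of boundary vertices that they cover are the bases of a positroid of rank $n$, whose Grassmann necklace is given by $\pi_1$ \cite{Pos,PSW}. In terms of its rank function, this says that $\rk(I)+\rk(I^c)-n=\ell_1$. Lemma~\ref{lem:minmax} gives $\sigma_1=\rk(I)$ and $\sigma_3=b-(n-\rk(I^c))$. Thus
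\[
\sigma_1+\sigma_3=b+\ell_1=\lambda_1+(\lambda_1+\lambda_2+\lambda_3),
\]
which proves equality for $k=1,3$.

In the arrangement (e), take a simple route from $B_0$ to $B_b$ with as few crossings as possible. It crosses no strand twice. Otherwise we could take an innermost bigon between the route and a strand, and move the route across it, removing two crossings. So the route has $\ell_2$ crossings, each of cost $2$. Hence $\sigma_2\leq(\ell_2+b)/2=\lambda_1+\lambda_2$.
\end{proof}

For $r\leq 4$, we now know that $P^a(\web_T)$ represents $P^a(T)$ for every $a$. By \eqref{eq:prom},
\begin{equation}\label{eq:all}
\lambda^{\web_T}(a,b)=\lambda^T(a,b)\qquad\text{for all }a\leq b.
\end{equation}
Taking $(a,b]=I_k$ and applying Lemma~\ref{lem:fold} proves the theorem.\qed

\begin{remark}
For $r=3$, ordinary distances suffice. The least number of edges crossed between $B_a$ and $B_b$ is $\lambda_1-\lambda_3$, where $\lambda=\lambda^T(a,b)$. This is the Khovanov--Kuperberg rule for $a=0$, and follows in general by rotation. So $k$ is in row $1$, $2$ or $3$ of $F(T)$ according as the distance across $I_k$ exceeds the distance across $I_{k-1}$ by $1$, $0$ or $-1$. When $F(T)$ is a domino tableau, we can take two steps at a time, and we recover \cite[Theorem 1.2]{PW}.
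\end{remark}

\section{Proof of Theorem~\ref{thm:cross}}

\begin{lemma}\label{lem:nonelliptic}
For $r=3$ and any nested labelling, the output of Algorithm~\ref{alg:cross} is non-elliptic.
\end{lemma}

\begin{proof}
Semicircles are hyperbolic geodesics, so each internal face comes from a convex polygon in the arc diagram. The sides of this polygon alternate between first and second arcs, so there are at least four of them. Step 2 adds a side at every corner where one arc points in and the other points out. The web is bipartite. So a face with fewer than six sides must come from a quadrilateral in which every corner is a source or a sink. Suppose there is one, with first arcs $\alpha,\alpha'$ and second arcs $\beta,\beta'$.

Define the \emph{span} of an arc to be the closed interval of integers between the labels of its ends. If two arcs have disjoint spans, then some $J_k$ contains both ends of one and neither end of the other, so the arcs do not meet. Therefore the spans of $\beta$ and $\beta'$ each meet the spans of both $\alpha$ and $\alpha'$.

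The quadrilateral lies to the left of both $\alpha$ and $\alpha'$, or to the right of both. These arcs are disjoint, so their ends alternate tail, head, tail, head in cyclic order. If their spans met, some interval $J_k$ would contain both tails and neither head, which is impossible. So their spans are disjoint. The same argument, with heads and tails exchanged, shows that $\beta$ and $\beta'$ have disjoint spans. But both of these spans contain the gap between the spans of $\alpha$ and $\alpha'$, together with its endpoints. This is a contradiction.
\end{proof}

Let $S=F(T)$. By Lemma~\ref{lem:nonelliptic} when $r=3$, and because the first arcs are disjoint when $r=2$, we have $\web^\times_S=\web_{T'}$ for some tableau $T'$. Lemma~\ref{lem:cuts} says that Algorithm~\ref{alg:read} returns $S$ on this web. Theorem~\ref{thm:read} says that it returns $F(T')$. Since $F$ is a bijection, $T'=T$.\qed

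\section{Proof of Theorem~\ref{thm:nofold}}

We first replace the colouring in Definition~\ref{def:represents} by a more useful one.

\begin{lemma}\label{lem:unfold}
Let $T$ be the tableau of a sequence of blocks $A_1,\dots,A_m$. If $\web$ represents $T$, then $\web$ has a colouring in which the first $b_i$ letters of the boundary word have content $x^i$, for every $i$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that there are a colouring and a permutation $g$ of the colours, such that the content at $b_j$ is $x^j$ for $j\leq i$, and is $g\cdot\sort(x^j)$ for $j\geq i$. For $i=0$, use a colouring with boundary word $w(T)$.

Since $x^{i+1}-x^i$ is an indicator vector, there is a permutation $g'$ with $x^j=g'\cdot\sort(x^j)$ for both $j=i$ and $j=i+1$. Then $g'g^{-1}$ fixes $x^i$, so it is a product of transpositions $(p\;q)$ with $x^i_p=x^i_q$. It suffices to apply one such transposition to the boundary word after position $b_i$, without changing the earlier letters.

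For $i=0$, exchange the two colours everywhere. For $i>0$, let $K=\{p\}\cup\{s\mid x^i_s>x^i_p\}$. This is a set of most frequent colours in $(0,b_i]$, and $\lambda^\web(0,b_i)=\sort(x^i)$. By Lemma~\ref{lem:minmax} there is a $K$-route from $B_0$ to $B_{b_i}$, which we may take to be simple. The function $x_p-x_q$ is zero at both of its ends. By ($*$), the route crosses no edge of colour $p$ or $q$. We can therefore exchange these colours on one side of it.
\end{proof}

All of our examples are derived from the following seven blocks in $[7]$.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l}
i&A_i&x^i\\\hline
0& &(0,0,0,0,0,0,0)\\
1&\{1,2,4\}&(1,1,0,1,0,0,0)\\
2&\{1,2,3,4,5,6\}&(2,2,1,2,1,1,0)\\
3&\{1,3\}&(3,2,2,2,1,1,0)\\
4&\{1,2,3,5,6,7\}&(4,3,3,2,2,2,1)\\
5&\{5,7\}&(4,3,3,2,3,2,2)\\
6&\{2,3,4,5,6,7\}&(4,4,4,3,4,3,3)\\
7&\{4,6,7\}&(4,4,4,4,4,4,4)
\end{array}
\end{equation}
The colours $1,\dots,7$ occur in the blocks numbered
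\[
1234,\quad 1246,\quad 2346,\quad 1267,\quad 2456,\quad 2467,\quad 4567,
\]
respectively. For any two of these sets, the two set differences do not interlace. So the sequence is weakly separated.

The next lemma is the obstruction behind both negative results. It involves only six colours.

\begin{lemma}\label{lem:obstruction}
Let $r\geq 6$. Consider a coloured $r$-web with boundary faces $V_0,\dots,V_6$, listed weakly from left to right. Suppose that the first six coordinates of $x(V_i)$ agree, up to a common constant, with those of $x^i$ in \eqref{eq:table}, except possibly for the third coordinate of $x(V_2)$. Let $K=\{1,3\}$, and let $K'\subset[r]$ satisfy $K'\cap[6]=\{1,2,3,5\}$. Then the following four routes cannot all exist:
\[
\begin{array}{ll}
\text{a $K$-route $\alpha$ from $V_0$ to $V_3$,}&\text{a $K'$-route $\beta$ from $V_0$ to $V_4$,}\\
\text{a $K'$-route $\gamma$ from $V_1$ to $V_6$,}&\text{a $K$-route $\delta$ from $V_2$ to $V_5$.}
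\end{array}
\]
\end{lemma}

\begin{proof}
Suppose they do. By ($*$), a difference $x_p-x_q$ with $p$ in the colour set of a route and $q$ outside it lies between its values at the two ends. Reading these values from \eqref{eq:table}, we obtain
\begin{align*}
\text{on }\alpha:&\quad x_2=x_3=x_4, &
\text{on }\beta:&\quad x_4=x_5=x_6,\\
\text{on }\gamma:&\quad x_1=x_2=x_6+1, &
\text{on }\delta:&\quad x_1=x_5+1\ \text{ and }\ x_3\leq x_5.
\end{align*}
Normalize the heights so that $x_2=0$ on every face. By ($*$) again, $x_1$ weakly increases and $x_5$ weakly decreases along $\alpha$. Along $\gamma$, the coordinate $x_4$ weakly decreases and $x_5$ weakly increases.

Routes with interlacing ends share a face. Let $Y$ be a face on $\alpha$ and $\gamma$, let $Z$ be a face on $\beta$ and $\gamma$, and let $Z'$ be a face on $\alpha$ and $\delta$. The relations above give
\[
x_1(Y)=x_4(Y)=0,\qquad x_4(Z)=x_5(Z)=-1,\qquad x_1(Z')\geq 1,\quad x_5(Z')\geq 0.
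\]
Comparing $x_4$, we see that $Y$ comes before $Z$ on $\gamma$. Hence $x_5(Y)\leq-1$. Comparing $x_1$, we see that $Y$ comes before $Z'$ on $\alpha$. Hence $x_5(Y)\geq 0$, a contradiction.
\end{proof}

We now prove the theorem. There are two cases.

\subsubsection*{Case 1: $r\geq 7$.}

In \eqref{eq:table}, add the colours $8,\dots,r$ to each block that contains $4$. The sequence remains weakly separated. Let $T$ be its tableau, and put $V_i=B_{b_i}$. Exchanging the colours $p$ and $8-p$, for $p\leq 7$, reverses the sequence of blocks. Therefore the shapes $\sort(x^i)$ and $\sort(x^{7-i})$ are complementary in the rectangle, and $T$ is rotationally symmetric. Moreover, $V_1,V_6$ and $V_2,V_5$ are pairs of mirror-image faces, so each pair flanks one of the intervals $I_k$.

Suppose that $\web$ represents $T$, and that $\lambda^\web(I_k)=\sh F(T)_{\leq k}$ for these two intervals. By Lemmas~\ref{lem:fold} and~\ref{lem:flat},
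\[
\lambda^\web(b_i,b_j)=\sort(x^j-x^i)\qquad\text{for }(i,j)=(0,3),\ (0,4),\ (1,6),\ (2,5).
\]
In the first seven coordinates, these four differences are
\[
(3,2,2,2,1,1,0),\quad(4,3,3,2,2,2,1),\quad(3,3,4,2,4,3,3),\quad(2,1,2,0,2,1,2).
\]
Any further coordinates equal the fourth. Thus $K=\{1,3\}$ is a set of most frequent colours for the first and last differences, and $K'=\{1,2,3,5\}$ is one for the other two. Take the colouring from Lemma~\ref{lem:unfold}. By Lemma~\ref{lem:minmax}, it has all four routes forbidden by Lemma~\ref{lem:obstruction}. This is a contradiction.

\subsubsection*{Case 2: $r=6$.}

Delete colour $7$ from \eqref{eq:table}, and split $A_2=[6]$ into the two blocks $[6]\setminus\{3\}$ and $\{3\}$. For each $q\neq 3$, this inserts a down step followed by an up step into $x_3-x_q$, at a place where that function is at its minimum. So the sequence remains weakly separated. Its tableau is
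\[
T=\begin{matrix}
1&4&10&12\\2&5&13&18\\3&6&14&19\\7&11&17&20\\8&15&21&23\\9&16&22&24
\end{matrix}\;.
\]
Take $(V_0,\dots,V_6)=(B_0,B_3,B_8,B_{11},B_{16},B_{17},B_{22})$. Then $V_1,V_6$ flank $I_{19}$, and $V_2,V_5$ flank $I_9$. The contents at these faces are those of \eqref{eq:table}, except that the third coordinate at $V_2$ is lowered by $1$. The last of the four differences becomes $(2,1,3,0,2,1)$, for which $K$ is still a set of most frequent colours. The argument of Case 1 now applies unchanged.\qed

\section{Proof of Theorem~\ref{thm:nobasis}}

Suppose that such a basis exists. Since it is closed under rotation, its leading words remain distinct when words are read cyclically from any starting position. Leading terms therefore cannot cancel, and we have the following property.
\begin{itemize}
\item[($\dagger$)] Suppose $[\web]$ occurs in the expansion of an invariant $f$. Then, from every starting position, the leading word of $[\web]$ is greater than or equal to that of $f$.
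\end{itemize}
We will construct an $f$ whose expansion must contain a web forbidden by Lemma~\ref{lem:obstruction}.

Delete colour $7$ from \eqref{eq:table}, add $r-6$ copies of colour $2$, and use the second block $n-3$ times. This gives the blocks
\begin{gather*}
A_1=[r]\setminus\{3,5,6\},\qquad A_2=[r]\ \ (n-3\text{ times}),\qquad A_3=\{1,3\},\\
A_4=[r]\setminus\{4\},\qquad A_5=\{5\},\qquad A_6=[r]\setminus\{1\},\qquad A_7=\{4,6\}.
\end{gather*}
Let $u$ be the word that lists these blocks in turn. Let $V_0=B_0$, and let $V_i$ be the face just after the blocks numbered at most $i$. Any colouring with boundary word $u$ satisfies the height hypothesis of Lemma~\ref{lem:obstruction}.

Divide the $N$ arguments of a multilinear form into corresponding blocks, and take the exterior product within each block. Blocks $1$, $3$ and $7$ give $\omega_1\in\bigwedge^{r-3}\mathbb C^r$ and $\omega_3,\omega_7\in\bigwedge^2\mathbb C^r$. Block $5$ gives a vector $y$. Using the determinant, blocks $4$ and $6$ give covectors $\phi$ and $\psi$. Let $\Delta$ be the product of the determinants of the copies of block $2$. Writing $\iota$ for contraction, define the invariant
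\[
f=\Delta\cdot\omega_1\wedge\Big(\iota_\psi\omega_3\wedge y\wedge\iota_\phi\omega_7\;+\;\psi(y)\,\omega_3\wedge\iota_\phi\omega_7\;-\;\phi(y)\,\iota_\psi\omega_3\wedge\omega_7\Big)
\in{\textstyle\bigwedge^r}\mathbb C^r\cong\mathbb C .
\]
At the word $u$ we have $\phi=\pm e_4^*$, $\psi=\pm e_1^*$ and $y=e_5$. Only the first term survives, and it equals $\pm\,\omega_1\wedge e_3\wedge e_5\wedge e_6\neq 0$. Hence some basis web $\web$ in the expansion of $f$ has a colouring with boundary word $u$. Fix this web.

Consider the four cyclic runs of blocks numbered
\[
(1,2,3),\qquad(3,4,5),\qquad(5,6,7),\qquad(7,1).
\]
For a word with distinct letters in each block, let $C_i$ be the set of letters in block $i$. Call the word a \emph{chain} on a run if the sets of letters in the blocks of that run are totally ordered by inclusion.

\begin{lemma}\label{lem:chain}
Every boundary word of $\web$ has distinct letters in each block, and is not a chain on any of the four runs.
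\end{lemma}

\begin{proof}
We first prove this for words in the support of $f$. The letters in each block are distinct because $f$ is alternating in each block. For the runs, we check that $f$ vanishes on chains.
\begin{itemize}
\item If $C_3\subset C_1$, then $\omega_1\wedge\omega_3$ and $\omega_1\wedge\iota_\psi\omega_3$ vanish, so $f=0$. The case $C_7\subset C_1$ is the same.
\item If $C_5\subset C_3\subset C_4$, then $\phi(y)=0$ and $\omega_3\wedge y=0$. The first two terms in the bracket sum to $\iota_\psi(\omega_3\wedge y)\wedge\iota_\phi\omega_7$, so $f=0$.
\item If $C_5\subset C_7\subset C_6$, then $\psi(y)=0$ and $y\wedge\omega_7=0$. The first and third terms sum to $-\iota_\psi\omega_3\wedge\iota_\phi(y\wedge\omega_7)$, so $f=0$.
\end{itemize}

We now transfer these properties to $\web$. Let $i$ and $i+1$ be positions in the same block. Read from position $i$, no word in the support of $f$ begins with $11$. By ($\dagger$), the same is true of $[\web]$. By $\mathrm{SL}_r$-invariance, $[\web]$ vanishes whenever these two arguments are equal. So $[\web]$ is alternating in each block.

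Next, read from the start of a run. The smallest possible prefix with distinct letters in each block is the one in which every block of the run reads $12\cdots$. This prefix is a chain, so it does not occur in the support of $f$. By ($\dagger$), it does not occur in the support of $[\web]$. But that support is closed under permuting colours and under reordering letters within blocks, and these operations turn any chain into this prefix. So the support contains no chain on the run.
\end{proof}

For each run, put $M=\sum\min(|A_i|,2)$, summed over its blocks. In a boundary word of $\web$, two given colours occur at most $M$ times on the run. Equality would make the word a chain, with these two colours forming the block of size two. So they occur at most $M-1$ times.

The word $u$ attains this bound. It does so with the colours $\{1,3\}$ on the runs $(1,2,3)$ and $(3,4,5)$, and with the colours $\{4,6\}$ on the runs $(5,6,7)$ and $(7,1)$. Put $K=\{1,3\}$ and $K'=[r]\setminus\{4,6\}$. Then $u$ maximizes the number of colours in $K$ between $V_0$ and $V_3$, and between $V_2$ and $V_5$. Each colour occurs $n$ times in all, so we may take complements for the other two runs. Thus $u$ also maximizes the number of colours in $K'$ between $V_0$ and $V_4$, and between $V_1$ and $V_6$. By Lemma~\ref{lem:minmax}, the colouring with boundary word $u$ has all four routes forbidden by Lemma~\ref{lem:obstruction}. This contradiction proves the theorem.\qed

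\section{Concluding remarks}

The proofs of Theorems~\ref{thm:read} and~\ref{thm:cross} work for every nested labelling. In general, Algorithm~\ref{alg:cross} returns a web $\web_T$ with $\lambda^T(J_k)=\sh S_{\leq k}$ for all $k$. The left-to-right labelling is Tymoczko's case, and the right-to-left labelling recovers the relation between evacuation and reflection \cite{PaPe}.

This freedom also handles non-rectangular shapes. Complete a tableau with $M$ boxes to a rectangle, using larger entries. Give the first $M$ vertices the folding labelling for $M$, and label the rest from left to right. By Lemma~\ref{lem:fold} and \eqref{eq:all}, the first $M$ intervals $J_k$ compute the folding of the original tableau.

Several questions remain. The main one is the case $r=5$, for which we have neither a construction nor a counterexample; Lemma~\ref{lem:obstruction} uses all six of its colours. We also do not know whether a rotationally symmetric counterexample exists for $r=6$. For $r=4$, Theorem~\ref{thm:read} gives a direct map from webs to folded tableaux, but we have no analogue of Algorithm~\ref{alg:cross} for its inverse. Finally, Theorem~\ref{thm:nobasis} does not exclude rotation-invariant web bases in which leading words repeat. Such a basis would lack the triangularity of the known ones, and its distances to the outer face could not give a bijection with tableaux.

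\end{document}
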